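\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A necessary and sufficient condition for the solvability of the non-linear Dirichlet problem with integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
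\maketitle

\begin{abstract}
We determine when a Bellman equation with jumps, posed on an arbitrary bounded open set, has a continuous viscosity solution with prescribed exterior values. If the noise has an absolutely continuous jump part of infinite activity, or a non-degenerate Brownian part, a solution exists exactly when the exit problem started at each boundary point has the boundary datum as its value. The proof rests on a non-linear version of Frostman's theorem on irregular boundary points. For general noise we obtain a sufficient condition that weakens the one of Bayraktar and Song.
\end{abstract}

\section{Introduction}

\subsection*{Problem setup}
We study the equation
\begin{equation}\label{eq:pde}
F(u,x)+u(x)=0,\quad x\in O,
\end{equation}
under the exterior condition
\begin{equation}\label{eq:bd}
u(x)=g(x),\quad x\in O^c .
\end{equation}
Here $F(u,x)=-\inf_{a\in A}\{\cL^a u(x)+\ell(x,a)\}$ and
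\begin{align*}
\cL^a u(x)={}&\tfrac12\operatorname{tr}\big(\sigma\sigma'(x,a)D^2u(x)\big)+b(x,a)\cdot Du(x)\\
&+\int_{\R^q}\big(u(x+j(x,a,z))-u(x)-Du(x)\cdot j(x,a,z)1_{B_1}(z)\big)\,\nu(dz).
\end{align*}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $|\Gamma|$ for the Lebesgue measure of a set $\Gamma$. The following assumption is always in force.

\begin{assumption}\label{a:main}
\leavevmode
\begin{enumerate}
\item $O\subset\R^d$ is bounded and open, $A$ is a non-empty compact subset of a Euclidean space, and $\nu$ is a L\'evy measure on $\R^q$.
\item $b$ and $\sigma$ are continuous, and $j$ is Borel and continuous in $(x,a)$. For some constant $K$ we have $|b|+|\sigma|\le K$, $|j(x,a,z)|\le K|z|$, and
\begin{gather*}
|b(x,a)-b(y,a)|+|\sigma(x,a)-\sigma(y,a)|\le K|x-y|,\\
|j(x,a,z)-j(y,a,z)|\le K(1\wedge|z|)|x-y|.
\end{gather*}
\item The \emph{data} $\ell:\R^d\times A\to\R$ and $g:\R^d\to\R$ are bounded and uniformly continuous.
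\end{enumerate}
\end{assumption}

When $q=d$, $j=z$ and $\nu(dz)=|z|^{-d-\alpha}dz$ with $0<\alpha<2$, the integral term is written $-(-\Delta)^{\alpha/2}u$.

\subsection*{Literature review and a motivating example}
We require \eqref{eq:bd} in the classical sense, so a solution must be continuous across $\partial O$. The closest earlier result is due to Bayraktar and Song \cite{BS18}. In their setting $b$ and $\sigma$ depend only on $a$, $j=z$, and $\nu$ has a continuous density. They prove that \eqref{eq:pde}--\eqref{eq:bd} is solvable under two hypotheses:
\begin{itemize}
\item[(H1)] there is one Lipschitz feedback under which the state process, started at any boundary point, almost surely leaves the \emph{closure} $\bar O$ at once;
\item[(H2)] $g$ is a subsolution.
\end{itemize}
Neither hypothesis is necessary.

The other results for non-linear equations of this type that we know of use barriers or geometric conditions on $\partial O$. Smooth domains are treated in \cite{BCI08,Top14}, where the boundary condition may also be relaxed. Mou \cite{Mou17} develops Perron's method for Bellman--Isaacs equations, given suitable barriers. Gong, Mou and \'Swi\k{e}ch \cite{GMS19} solve the parabolic problem, and identify its solution with a value function, on prox-regular domains with a diffusion that is non-degenerate in the normal directions. The recent representation theorem \cite{CPP26} for local equations with measurable coefficients assumes an exterior ball condition. Wiener criteria are known for non-local equations of variational type \cite{KLL23}. For uniformly elliptic local equations $F(D^2u)=0$ there is a sufficient Wiener criterion with a partial converse \cite{LL23}.

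More is known for linear equations. Han, Song and Wang \cite{HSW19} extend the method of \cite{BS18} to Feller generators. For the Laplacian the answer is classical. A boundary point $x$ is regular if and only if Brownian motion started at $x$ hits $O^c$ at arbitrarily small positive times \cite{Doob54}. At an irregular point, Frostman's theorem \cite{Fro39} places the cluster values of the generalized solution between $g(x)$ and the integral of $g$ against the balayage of $\delta_x$ onto $O^c$. Our aim is to carry both statements over to Bellman equations. The next example shows that the answer cannot be read off from the potential theory of the noise.

\begin{example}\label{e:slit}
Let $0<\alpha<2$ and consider
\begin{equation}\label{eq:toy}
|\partial_{x_1}u|+(-\Delta)^{\alpha/2}u+u-1=0\ \text{ in }O,\qquad u=0\ \text{ on }O^c .
\end{equation}
On the square $(-1,1)^2$ this problem was solved in \cite{BS18}. Is it solvable on the slit squares
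\[
O_1=(-1,1)^2\setminus\big(\{0\}\times[-\tfrac12,\tfrac12]\big),\qquad
O_2=(-1,1)^2\setminus\big([-\tfrac12,\tfrac12]\times\{0\}\big)\,?
\]
\end{example}
\begin{itemize}
\item Each slit lies in the interior of $\bar O$, so (H1) fails for every $\alpha$.
\item If $\alpha>1$, the stable process hits the slits, and the linear theory supplies a supersolution.
\item If $\alpha\le1$, both slits are polar for the stable process. We show in Example~\ref{e:slit2} that \eqref{eq:toy} is then solvable on $O_1$ and not on $O_2$.
\end{itemize}

\subsection*{Work outline}
The main result is Theorem~\ref{t:main}. It replaces (H1) and (H2) by one necessary and sufficient condition, which involves only paths started on $\partial O$. Nothing is assumed about the boundary, but the dynamics must be \emph{smoothing} in the sense of Definition~\ref{d:smooth}. In the setting of \cite{BS18} this holds for every infinite $\nu$, whatever $b$ and $\sigma$ are. For every finite $\nu$ the criterion fails for some coefficients (Example~\ref{e:finite}). Without smoothing we obtain a sufficient condition, which still contains the theorem of \cite{BS18}.

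The technical core is a pair of formulas for the semicontinuous envelopes of the value function on $\partial O$, Theorems~\ref{t:upper} and~\ref{t:lower}. The lower envelope is the harder one. It requires a control that starts on $\partial O$ and keeps the state inside $O$ for a positive time. A weak limit of controls started in $O$ does not suffice, because the limit path may touch $\partial O$. We instead restart the control infinitely often near time zero and take limits of the laws at the restart times. These laws converge setwise, so no continuity of the exit time is needed.

Section~\ref{s:main} states the results and Section~\ref{s:env} proves the envelope formulas. Appendices~\ref{s:controls} and~\ref{s:visc} adapt standard control and viscosity arguments to arbitrary open sets. Appendices~\ref{s:smooth} and~\ref{s:wiener} verify the smoothing property and a Wiener test.

\section{A criterion for the solvability of the Dirichlet problem}\label{s:main}

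\subsection{Viscosity solutions and comparison}
We use the test functions of \cite{BS18}. The upper and lower semicontinuous envelopes of a function $u$ on $\R^d$ are denoted by $u^*$ and $u_*$.

\begin{definition}
A bounded upper (resp.\ lower) semicontinuous function $u$ on $\R^d$ is a \emph{subsolution} (resp.\ \emph{supersolution}) if $F(\phi,x)+u(x)\le0$ (resp.\ $\ge0$) whenever $x\in O$, $\phi\in C_b^\infty(\R^d)$, $\phi(x)=u(x)$ and $\phi\ge u$ (resp.\ $\phi\le u$). A \emph{solution} of \eqref{eq:pde}--\eqref{eq:bd} is a continuous function on $\R^d$ that has both properties and equals $g$ on $O^c$.
\end{definition}

\begin{proposition}[Comparison principle]\label{p:cp}
Let $r\ge1$ and $h$ be bounded uniformly continuous functions on $\R^d$. Let $u$ be a subsolution and $w$ a supersolution of $F(u,x)+r(x)u(x)=0$ in $O$. If $u\le h\le w$ on $O^c$, then $u\le w$.
\end{proposition}

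This is a variant of the comparison theorem in \cite{BI08}. It is proved in Appendix~\ref{s:visc}.

\subsection{The stochastic exit control problem}
A \emph{control} consists of a filtered probability space satisfying the usual conditions, a predictable $A$-valued process $a$, and a L\'evy process $Z=(W,L)$ relative to the filtration. Here $W$ is a Brownian motion and $L$ is a pure jump process with L\'evy measure $\nu$. Let $N$ be the jump measure of $L$ and $\tilde N$ its compensated version. For each $x$ the equation
\begin{equation}\label{eq:sde}
\begin{split}
dX_t={}&b(X_t,a_t)\,dt+\sigma(X_t,a_t)\,dW_t+\int_{B_1}j(X_{t-},a_t,z)\,\tilde N(dt,dz)\\
&+\int_{B_1^c}j(X_{t-},a_t,z)\,N(dt,dz),\qquad X_0=x,
\end{split}
\end{equation}
has a unique c\`adl\`ag solution $X=X^x$, and this solution is quasi-left-continuous. Put $Y=(X,Z)$. Doob's and Gronwall's inequalities give, for all $t$ and all stopping times $S$,
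\begin{equation}\label{eq:est}
\E\sup_{s\le t}|X^x_s-X^y_s|^2\le C_t|x-y|^2,\qquad
\E\Big[1\wedge\sup_{s\le S}|Y_s-Y_0|^2\Big]\le C\,\E S .
\end{equation}
The constants depend neither on the control nor on the starting points. We denote by $\cP(x)$ the set of laws of $(X^x,Z,a)$ over all controls.

We need three exit times:
\[
\zeta=\inf\{t\ge0:X_t\notin O\},\quad
\tau=\inf\{t>0:X_t\notin O\},\quad
\hat\tau=\inf\{t>0:X_t\notin\bar O\}.
\]
Let $\Phi_s=\int_0^se^{-t}\ell(X_t,a_t)\,dt+e^{-s}g(X_s)$, where the last term is $0$ if $s=\infty$. Define
\[
v(x)=\inf_{\cP(x)}\E\,\Phi_\zeta,\qquad V(x)=\inf_{\cP(x)}\E\,\Phi_\tau .
\]
Then $v=V$ on $O$ and $v=g$ on $O^c$. On $\partial O$ the two functions may differ. For $x\in\partial O$ we also set
\[
p(x)=\lim_{t\downarrow0}\sup_{\cP(x)}\PP(\tau<t),\qquad
\hat p(x)=\lim_{t\downarrow0}\sup_{\cP(x)}\PP(\hat\tau<t)\le p(x).
\]

\begin{proposition}[Representation]\label{p:rep}
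\leavevmode
\begin{enumerate}
\item $v^*$ is a subsolution and $v_*$ is a supersolution.
\item If $u$ is a continuous subsolution with $u=g$ on $O^c$, then $u\le v$.
\item If $u$ is a solution of \eqref{eq:pde}--\eqref{eq:bd}, then $u=v$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{s:visc}.

\begin{definition}\label{d:smooth}
A \emph{smoothing time} is a stopping time $T$ of the filtration generated by $Z$ such that $0<T<\infty$ almost surely and
\[
\sup_{y\in\R^d}\ \sup_{\cP(y)}\PP(X_T\in\Gamma)\to0\quad\text{as }|\Gamma|\to0 .
\]
The dynamics is \emph{smoothing} if there are smoothing times of arbitrarily small mean.
\end{definition}

In this definition $L$ may first be given an extra independent coordinate on which $j$ does not depend. Doing so changes neither the equation nor the available laws of $(X,a)$.

\begin{proposition}\label{p:smooth}
The dynamics is smoothing in each of the following cases.
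\begin{enumerate}
\item $q=d$, the absolutely continuous part of $\nu$ has infinite mass, and $|j(x,a,z)-j(x,a,z')|\ge|z-z'|/K$ for $z,z'\in B_1$. The last condition holds if $j=z$.
\item $\sigma\sigma'\ge K^{-1}I$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{s:smooth}. In the first case the order of the integral operator is unrestricted, so the drift may dominate the noise. The next proposition is proved in Section~\ref{s:env}.

\begin{proposition}\label{p:bd}
Let $x\in\partial O$.
\begin{enumerate}
\item $v_*(x)\le V(x)\le v^*(x)$.
\item If the dynamics is smoothing and $V(x)=g(x)$, then $v$ is continuous at $x$.
\item If $\hat p(x)>0$, or if the dynamics is smoothing and $p(x)>0$, then $v^*(x)=g(x)$.
\end{enumerate}
\end{proposition}

\subsection{Main result}

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item Problem \eqref{eq:pde}--\eqref{eq:bd} has at most one solution. If a solution exists, it equals $v$, and
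\begin{equation}\label{eq:crit}
\inf_{\cP(x)}\E\Big[\int_0^\tau e^{-t}\ell(X_t,a_t)\,dt+e^{-\tau}g(X_\tau)\Big]=g(x)\quad\text{for all }x\in\partial O .
\end{equation}
\item Let the dynamics be smoothing. Then a solution exists if and only if \eqref{eq:crit} holds. A solution exists for all data if and only if $\PP(\tau=0)=1$ for all $x\in\partial O$ and all $\PP\in\cP(x)$.
\item Suppose that $\hat p>0$ on $\partial O$, or that the dynamics is smoothing and $p>0$ on $\partial O$. Then a solution exists if and only if some continuous subsolution equals $g$ on $O^c$.
\item If $p$ vanishes at some boundary point, there is no solution for $\ell=1$, $g=0$, although this $g$ is a subsolution.
\end{enumerate}
\end{theorem}

\begin{remark}
Hypothesis (H1) gives $\hat p=1$, so part 3 contains the theorem of \cite{BS18}. In part 3 the control may depend on the point and on the time horizon, and a quick exit is needed only with probability bounded away from zero. For smoothing dynamics, parts 3 and 4 show that $p>0$ is the exact replacement for (H1), and part 2 dispenses with (H2) as well. The inequality ``$\ge$'' in \eqref{eq:crit} is a stochastic analogue of Lions' compatibility condition for first order equations \cite{Lio82}.
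\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first note that a solution exists if and only if
\begin{equation}\label{eq:cont}
v^*=v_*=g\quad\text{on }\partial O .
\end{equation}
Necessity follows from Proposition~\ref{p:rep}(3). Conversely, \eqref{eq:cont} gives $v^*=v_*=g$ on $O^c$. Then $v^*\le v_*$ by Propositions~\ref{p:rep}(1) and~\ref{p:cp}, so $v$ is a solution.

Part 1 now follows from Propositions~\ref{p:rep}(3) and~\ref{p:bd}(1). The first claim of part 2 follows from Proposition~\ref{p:bd}(2). If $\tau=0$ under every control from every boundary point, then \eqref{eq:crit} holds for all data. Conversely, for $\ell=-1$ and $g=0$, condition \eqref{eq:crit} says that $\sup_{\cP(x)}\E[1-e^{-\tau}]=0$.

In part 3, Proposition~\ref{p:bd}(3) gives $v^*=g$ on $\partial O$. A continuous subsolution equal to $g$ on $O^c$ gives $v_*\ge g$ on $\partial O$, by Proposition~\ref{p:rep}(2). Hence \eqref{eq:cont} holds. The converse is trivial.

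In part 4, let $p(x)=0$ and choose $t>0$ with $\sup_{\cP(x)}\PP(\tau<t)\le\frac12$. Then $V(x)\ge\frac12(1-e^{-t})>0$, so \eqref{eq:crit} fails.
\end{proof}

For stable noise of order greater than one, the boundary points that matter are identified by capacity. Let $\operatorname{Cap}_\alpha$ be the capacity of the Riesz kernel $|z|^{\alpha-d}$.

\begin{corollary}\label{c:wiener}
Let $d\ge2$, $1<\alpha<2$ and $\cL^a=b(x,a)\cdot D-(-\Delta)^{\alpha/2}$. Let $\mathcal T$ be the set of $x\in\partial O$ with
\[
\sum_{k\ge1}2^{k(d-\alpha)}\operatorname{Cap}_\alpha\big(\{y\in O^c:2^{-k-1}\le|y-x|<2^{-k}\}\big)<\infty .
\]
Then a solution exists if and only if $V=g$ on $\mathcal T$. If $\mathcal T=\emptyset$, a solution exists for all data. Otherwise there is none for $\ell=1$, $g=0$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{l:wiener} with Proposition~\ref{p:bd}(1), Theorem~\ref{t:main}(2) and \eqref{eq:cont}.
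\end{proof}

\begin{example}[Answer to Example~\ref{e:slit}]\label{e:slit2}
\emph{Problem \eqref{eq:toy} is solvable on $O_1$ for every $\alpha\in(0,2)$. It is solvable on $O_2$ if and only if $\alpha>1$.}

Here $A=[-1,1]$, $X^1_t=x_1+\int_0^ta_s\,ds+L^1_t$ and $X^2_t=x_2+L^2_t$. The dynamics is smoothing and $0$ is a subsolution. Hence solvability is equivalent to $p>0$ on $\partial O$. On the sides of the square, the control $a=0$ gives $p\ge\frac12$. Each $L^i$ is a symmetric stable process on the line. For such a process, $0$ is regular for $\{0\}$ if $\alpha>1$, and points are polar if $\alpha\le1$ \cite[Section 43]{Sat99}. Since $X^2$ is not controlled, $p=0$ on the slit of $O_2$ when $\alpha\le1$.

In the remaining cases let $x$ lie on the slit. It suffices to find controls and times $H>0$, depending only on the coordinate of $L$ normal to the slit, such that $H\to0$ in probability and the normal coordinate of $X_H$ vanishes. Indeed, the law of $L$ is invariant under reflection of either coordinate. So the tangential displacement at time $H$ is symmetric and small, and $p(x)\ge\frac12$. If $\alpha>1$, take $a=0$ and let $H$ be the first zero of the normal coordinate after time $s$, with $s\downarrow0$.

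Now let $\alpha\le1$ and $O=O_1$. For $0<\beta<\alpha$, the generator of $L^1$ maps $|y|^\beta$ to $\kappa(\beta)|y|^{\beta-\alpha}$. If $\alpha=1$, then $\kappa(\beta)$ is a constant times $\beta\tan(\pi\beta/2)$. Hence we can fix small $\beta$ and $\rho$ with
\[
\kappa(\beta)|y|^{\beta-\alpha}-\beta|y|^{\beta-1}\le-1\quad\text{for }0<|y|<\rho .
\]
Use $a_t=-\operatorname{sign}X^1_{t-}$ from time $s$ until the next zero $H$ of $X^1$, and $a=0$ at all other times. This control is well defined. It is constant between successive passages of $X^1$ across $0$, and by quasi-left-continuity these passages can accumulate only at a zero. Let $\eta$ be the first time $t\ge s$ with $|X^1_t|\ge\rho$. Dynkin's formula, localized away from $0$, gives
\[
\E[H\wedge\eta-s]+\rho^\beta\,\PP(\eta<H)\le\E|L^1_s|^\beta .
\]
Thus $H\to0$ in probability as $s\downarrow0$.
\end{example}

\begin{example}[On the necessity of smoothing]\label{e:finite}
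Let $\nu$ be any finite L\'evy measure on $\R^d$. Take $j=z$, $\sigma=0$ and $b=\int_{B_1}z\,\nu(dz)$, so that $X$ rests until the first jump of $L$. Then $\tau=0$ from every boundary point, and \eqref{eq:crit} holds for all data. For $\ell=1$ and $g=0$, however, $v\ge1/(1+\nu(\R^d))$ in $O$. So there is no solution on any non-empty $O$. Consequently, for $j=z$ and $\nu$ with a density, the criterion \eqref{eq:crit} is valid for all $b$ and $\sigma$ if and only if $\nu$ is infinite.
\end{example}

\section{Envelopes of the value function at the boundary}\label{s:env}

Proposition~\ref{p:bd} depends on the two theorems below, which together extend Frostman's theorem to Bellman equations. We state them and collect some tools, deduce the proposition in Section~\ref{ss:prop}, and prove them in Section~\ref{ss:thms}.

\begin{theorem}\label{t:upper}
If the dynamics is smoothing, then $v^*=\max\{g,V\}$ on $\partial O$.
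\end{theorem}

\begin{theorem}\label{t:lower}
If the dynamics is smoothing, then $v_*=\min\{g,V\}$ on $\partial O$.
\end{theorem}

We work on the path space $\Omega$ of $(X,Z,a)$ described in Appendix~\ref{s:controls}. It carries the shifts
\[
\theta_s(X,Z,a)=(X_{s+\cdot},\,Z_{s+\cdot}-Z_s,\,a_{s+\cdot}).
\]
On every path, $s+\zeta\circ\theta_s$ decreases to $\tau$ as $s$ decreases to $0$ through positive values. By right-continuity,
\begin{equation}\label{eq:shift}
\Phi_\zeta\circ\theta_s\to\Phi_\tau\quad\text{as }s\downarrow0,\ s>0 .
\end{equation}
For a bounded function $u$ and $s\in[0,\infty]$ put
\[
\Psi^u_s=\int_0^{s\wedge\zeta}e^{-t}\ell(X_t,a_t)\,dt+e^{-(s\wedge\zeta)}u(X_{s\wedge\zeta}).
\]
Then $\Psi^v_\infty=\Phi_\zeta$. For finite $s$ we have $|\Psi^v_s-v(X_{s\wedge\zeta})|\le Cs$ and
\begin{equation}\label{eq:tele}
\Psi^u_{s+t}=\Psi^u_s+1_{\{s<\zeta\}}e^{-s}\big(\Psi^u_t\circ\theta_s-u(X_s)\big).
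\end{equation}
Both $\Psi^u_s$ and $\{s<\zeta\}$ are determined by the path on $[0,s]$. The following lemma is proved in Appendix~\ref{s:controls}.

\begin{lemma}[Dynamic programming]\label{l:dpp}
The function $v$ is universally measurable. For every $\eps>0$ there is an \emph{$\eps$-optimal kernel}, that is, a universally measurable map $y\mapsto Q_y\in\cP(y)$ with $\E^{Q_y}\Phi_\zeta\le v(y)+\eps$. For $\PP\in\cP(x)$ and a stopping time $S$,
\begin{gather}
v(x)\le\E\,\Psi^v_S\le\E\,\Phi_\zeta,\label{eq:dpp}\\
\E[\Phi_\zeta\circ\theta_S]\ge\E\,v(X_S)\quad\text{if $S$ is finite.}\label{eq:dpp2}
\end{gather}
\end{lemma}

\subsection{Proof of Proposition~\ref{p:bd}}\label{ss:prop}

\textbf{Step 1.} By \eqref{eq:shift}, \eqref{eq:dpp2} and Fatou's lemma, every $\PP\in\cP(x)$ satisfies
\[
\E\,\Phi_\tau\ge\liminf_{s\downarrow0}\E\,v(X_s)\ge v_*(x).
\]
Hence $V(x)\ge v_*(x)$. Next follow $\PP$ until time $t$, and a $t$-optimal kernel afterwards (Lemma~\ref{l:P}(3)). Since $\tau=t+\zeta\circ\theta_t$ on $\{\tau\ge t\}$, we obtain
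\begin{align*}
V(x)&\le\E\big[g(X_\tau)1_{\{\tau<t\}}+v(X_t)1_{\{\tau\ge t\}}\big]+Ct\\
&\le g(x)\,\PP(\tau<t)+v^*(x)\,\PP(\tau\ge t)+o(1).
\end{align*}
By \eqref{eq:est}, the term $o(1)$ tends to $0$ with $t$, uniformly in $\PP$. As $g(x)=v(x)\le v^*(x)$, it follows that
\begin{equation}\label{eq:convex}
V(x)\le p(x)g(x)+(1-p(x))v^*(x)\le v^*(x).
\end{equation}
This proves (1).

\textbf{Step 2.} Let the dynamics be smoothing. Claim (2) is immediate from Theorems~\ref{t:upper} and~\ref{t:lower}. If $v^*(x)>g(x)$, then $V(x)=v^*(x)$ by Theorem~\ref{t:upper}, and \eqref{eq:convex} forces $p(x)=0$. This proves (3) in the smoothing case.

\textbf{Step 3.} For general dynamics, fix a control and $t>0$. Let $\zeta^y$ and $\hat\tau^x$ be the exit times of $X^y$ and $X^x$. Since the complement of $\bar O$ is open, \eqref{eq:est} gives
\[
\liminf_{y\to x}\PP(\zeta^y<t)\ge\PP(\hat\tau^x<t).
\]
By \eqref{eq:dpp} with $S=t$,
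\[
v(y)\le v^*(x)-\big(v^*(x)-g(x)\big)\PP(\zeta^y<t)+o(1),
\]
where $o(1)\to0$ as $(t,y)\to(0,x)$, uniformly in the control. Take the upper limit as $y\to x$, optimize over the control, and let $t\downarrow0$. The result is $(v^*(x)-g(x))\,\hat p(x)\le0$, which completes the proof of (3). \qed

\subsection{Proofs of Theorems~\ref{t:upper} and~\ref{t:lower}}\label{ss:thms}
We use Proposition~\ref{p:bd}(1), whose proof did not rely on these theorems.

\subsubsection{Proof of Theorem~\ref{t:upper}}
Let $x\in\partial O$ and $M=v^*(x)$. We know that $M\ge\max\{g(x),V(x)\}$. So we may assume $M>g(x)$, and we must show that $\E\,\Phi_\tau\ge M$ for any given control started at $x$.

Choose smoothing times $T_k$ with $\E T_k\le2^{-k}$. Then $T_k\to0$ almost surely. Put $f=\max\{v,g(x)\}$. Considering the cases $T_k<\zeta$ and $T_k\ge\zeta$ separately, we see that
\[
v(X_{T_k\wedge\zeta})\le f(X_{T_k})+\sup_{t\le T_k}|g(X_t)-g(x)| .
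\]
Use the given control from a point $y$. By \eqref{eq:dpp},
\begin{equation}\label{eq:up}
v(y)\le\E f(X^y_{T_k})+\E\sup_{t\le T_k}|g(X^y_t)-g(x)|+C2^{-k}.
\end{equation}

The right side is continuous in $y$. For the second term this follows from \eqref{eq:est}. For the first, Lusin's theorem gives a continuous function with the same bound as $f$ that equals $f$ off a set of arbitrarily small measure. Because $T_k$ is a smoothing time, $y\mapsto\E f(X^y_{T_k})$ is therefore a uniform limit of continuous functions.

Let $y\to x$ in \eqref{eq:up} along a sequence with $v(y)\to M$, and then let $k\to\infty$. We get
\[
\liminf_k\E f(X^x_{T_k})\ge M .
\]
On the other hand $X^x_{T_k}\to x$, so $\limsup_kf(X^x_{T_k})\le M$ almost surely. Since $f$ is bounded, $f(X^x_{T_k})\to M$ in probability. Since $M>g(x)$, also $v(X^x_{T_k})\to M$ in probability. Finally $T_k>0$, so \eqref{eq:shift} and \eqref{eq:dpp2} give
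\[
\E\,\Phi_\tau=\lim_k\E[\Phi_\zeta\circ\theta_{T_k}]\ge\lim_k\E\,v(X^x_{T_k})=M .
\]
This proves the theorem. \qed

\subsubsection{Proof of Theorem~\ref{t:lower}}
Let $x\in\partial O$ and $m=v_*(x)$. We know that $m\le\min\{g(x),V(x)\}$. So we may assume $m<g(x)$. Fix $\eps>0$. We construct a law in $\cP(x)$ with $\E\,\Phi_\tau\le m+2\eps$.

\textbf{Step 1. Stages.} For $k\ge1$ choose a smoothing time $T_k$ with $\E T_k\le4^{-k}$, and put $T_0=\infty$. For $k\ge0$ let $Q^k$ be an $\eps2^{-k}$-optimal kernel. To run \emph{stage $k$} from $y$ means to draw a path $\omega^k$ from $Q^k_y$ and follow it for the time $T_k(\omega^k)$. We do not stop it when it leaves $O$. For $k\ge1$ the endpoint has the law
\[
\Pi_k(y,\cdot)=Q^k_y(X_{T_k}\in\cdot).
\]
By \eqref{eq:est}, the displacement $D_k=\sup_{t\le T_k}|Y_t-Y_0|$ of this stage satisfies
\begin{equation}\label{eq:disp}
\E[1\wedge D_k]\le C2^{-k}.
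\end{equation}

Let $R^n_y$ be the law obtained by running the stages $n,n-1,\dots,0$ in succession from $y$. It belongs to $\cP(y)$ by Lemma~\ref{l:P}(3). For $n>k\ge0$ let $S_{n,k}$ be the total duration of the stages $n,\dots,k+1$. By \eqref{eq:dpp} we have $\E^{Q^i_y}\Psi^v_{T_i}\le v(y)+\eps2^{-i}$ for all $i$ and $y$. Summing over the stages with \eqref{eq:tele}, we find that, starting from $y$,
\begin{equation}\label{eq:sum}
\E\,\Psi^v_{S_{n,k}}\le v(y)+\eps2^{-k},\qquad \E^{R^n_y}\Phi_\zeta\le v(y)+2\eps .
\end{equation}

\textbf{Step 2. The early stages keep $v$ close to $m$.} Choose $y_n\to x$ with $v(y_n)\to m$, and start stage $n$ at $y_n$. The law of $X_{S_{n,k}}$ is then
\[
\mu_{n,k}=\delta_{y_n}\Pi_n\Pi_{n-1}\cdots\Pi_{k+1}.
\]
In this step write $S=S_{n,k}$, and let $o(1)$ denote terms that tend to $0$ as $k\to\infty$, uniformly in $n>k$. We have $\E S\le4^{-k}$ and, by \eqref{eq:disp},
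\begin{equation}\label{eq:near}
\E\Big[1\wedge\sup_{t\le S}|X_t-x|\Big]=o(1).
\end{equation}
On $\{\zeta\le S\}$ we have $v(X_{S\wedge\zeta})=g(X_\zeta)$. Hence \eqref{eq:sum}, \eqref{eq:near} and the definition of $m$ give
\[
m+o(1)\ge\E\,v(X_{S\wedge\zeta})\ge m+(g(x)-m)\,\PP(\zeta\le S)-o(1).
\]
Since $g(x)>m$, we conclude that $\PP(\zeta\le S)=o(1)$. Therefore
\begin{equation}\label{eq:vm}
\int v\,d\mu_{n,k}=\E\,v(X_S)=m+o(1).
\end{equation}

\textbf{Step 3. An entrance law.} Fix $k\ge0$. The measures $\mu_{n,k}$, $n>k$, are tight, because $\bigcup_n\cP(y_n)$ is tight in the variable $Y$ (Lemma~\ref{l:P}(1)) and $\E S_{n,k}\le1$. They are uniformly absolutely continuous, because their last factor is $\Pi_{k+1}$ and $T_{k+1}$ is a smoothing time. By the Dunford--Pettis theorem, their densities are relatively weakly sequentially compact in $L^1(\R^d)$.

A diagonal argument gives one subsequence of indices $n$ and probability measures $\mu_k$ such that
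\[
\int f\,d\mu_{n,k}\to\int f\,d\mu_k
\]
for every $k\ge0$ and every bounded Lebesgue measurable $f$. We apply this to $f=\Pi_k(\cdot,\Gamma)$, to $f=1\wedge|\cdot-x|$ and to $f=v$. With \eqref{eq:near} and \eqref{eq:vm}, this yields
\begin{equation}\label{eq:entr}
\mu_k\Pi_k=\mu_{k-1}\ \ (k\ge1),\qquad \mu_k\to\delta_x\text{ weakly},\qquad \int v\,d\mu_k\to m .
\end{equation}

\textbf{Step 4. A control started at $x$.} We now use the usual construction of a Markov process from an entrance law. Start stage $n$ with the law $\mu_n$. By the first relation in \eqref{eq:entr}, the resulting laws of $(\omega^n,\dots,\omega^0)$ are consistent in $n$. Kolmogorov's extension theorem realizes all of them by a single sequence $(\omega^k)_{k\ge0}$. Put
\[
S_k=\sum_{i>k}T_i(\omega^i),\qquad S_{-1}=\infty .
\]
Almost surely $0<S_k<\infty$ for all $k\ge0$ and $S_k\downarrow0$. By \eqref{eq:disp}, also $\sum_{k\ge1}D_k<\infty$ almost surely.

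Place stage $k$ on the interval $[S_k,S_{k-1})$, and define $Z$ by adding up the increments of the stages. Since $\sum_kD_k<\infty$, these sums converge, $Z_{0+}=0$, and $X_{0+}$ exists. Since $X_{S_k}$ has the law $\mu_k$, we have $X_{0+}=x$. We have thus defined a random element $\xi$ of $\Omega$ that starts at $x$.

The shifted path $\theta_{S_n}\xi$ has the law $\int R^n_y\,\mu_n(dy)$. As $n\to\infty$, its $Y$-component converges to that of $\xi$ at every time, by right-continuity. Its control converges in $L^1_{\rm loc}$, by continuity of translations. By Lemma~\ref{l:P}(4), the law of $\xi$ belongs to $\cP(x)$. Finally, \eqref{eq:shift}, \eqref{eq:sum} and \eqref{eq:entr} give
\[
V(x)\le\E\,\Phi_\tau(\xi)=\lim_n\E\,\Phi_\zeta(\theta_{S_n}\xi)\le\lim_n\int v\,d\mu_n+2\eps=m+2\eps .
\]
As $\eps$ was arbitrary, $V(x)=m$. \qed

\appendix

\section{Controls on the c\`adl\`ag space}\label{s:controls}

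We follow the martingale problem approach of \cite{SV79,ENJ87}. Let $\Omega$ be the Polish space of triples $(X,Z,a)$, where $Y=(X,Z)$ lies in the Skorohod space, $Z_0=0$, and $a\in L^1(e^{-t}dt;A)$. Let $\mathcal F_t$ be generated by $Y_s$ and $\int_0^sa_r\,dr$ for $s\le t$. Limits of left averages provide a predictable version of $a$. Stopping times on $\Omega$ refer to $(\mathcal F_{t+})$.

Let $\mathcal G^a$ be the generator of $Y$ under the constant control $a$. A law on $\Omega$ belongs to $\cP(x)$ if and only if $X_0=x$ and
\begin{equation}\label{eq:mp}
M^f_t=f(Y_t)-\int_0^t\mathcal G^{a_s}f(Y_s)\,ds\quad\text{is a martingale for every }f\in C_c^\infty .
\end{equation}
One direction is It\^o's formula. Conversely, by \eqref{eq:mp}, $Y$ is a semimartingale whose characteristics are given by the coefficients of $\mathcal G$ \cite[Theorem II.2.42]{JS03}. The characteristics of $Z$ are deterministic, so $Z$ is a L\'evy process for the augmented filtration. The difference between the two sides of \eqref{eq:sde} has no jumps, no drift and no quadratic variation, so it vanishes.

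\begin{lemma}\label{l:P}
Let $\PP\in\cP(x)$ and let $S$ be a stopping time.
\begin{enumerate}
\item The graph of $\cP$ is Borel. The laws of $Y$ under $\bigcup_{|y|\le R}\cP(y)$ are tight for every $R$.
\item On $\{S<\infty\}$, the conditional law of $\theta_S$ given $\mathcal F_{S+}$ almost surely belongs to $\cP(X_S)$.
\item Let $y\mapsto Q_y\in\cP(y)$ be universally measurable. Following $\PP$ until $S$, and $Q_{X_S}$ afterwards if $S<\infty$, gives a law in $\cP(x)$.
\item Let $\xi^n=(Y^n,a^n)$ and $\xi=(Y,a)$ be random elements of $\Omega$, and let the law of each $\xi^n$ satisfy \eqref{eq:mp}. If $Y^n_t\to Y_t$ and $\int_0^t|a^n_s-a_s|\,ds\to0$ in probability for every $t$, then the law of $\xi$ satisfies \eqref{eq:mp}.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq:mp} is equivalent to countably many identities $\E[(M^f_t-M^f_s)H]=0$. Here $H$ is a bounded continuous function of finitely many of the variables that generate $\mathcal F_s$. This shows that the graph is Borel and, with optional sampling, gives (2). It also gives (4), because $\mathcal G^af(y)$ is bounded and continuous in $(y,a)$. Tightness follows from Aldous' criterion, since $b$ and $\sigma$ are bounded and $|j|\le K|z|$.

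For (3), split $M^f_t-M^f_s$ into its increments before and after $S$. The first vanishes unless $S>s$, and in that case $H$ depends only on the first piece of the path. It contributes zero by optional sampling. The second contributes zero after conditioning on the first piece, by \eqref{eq:mp} for $Q_{X_S}$ and a translate of $f$ in the variable $Z$.
\end{proof}

Consider the stopping times
\[
\zeta_k=\inf\{t\ge0:\dist(X_t,O^c)<1/k\}.
\]
They increase to a limit $\zeta'\le\zeta$. By quasi-left-continuity, $X_{\zeta_k}\to X_{\zeta'}$ on $\{\zeta'<\infty\}$, and hence $X_{\zeta'}\notin O$ there. So, almost surely under every control,
\begin{equation}\label{eq:qlc}
\zeta_k\uparrow\zeta,\qquad X_{\zeta_k}\to X_\zeta\ \text{ on }\{\zeta<\infty\}.
\end{equation}
In particular, one Borel function on $\Omega$ agrees almost surely with $\Phi_\zeta$ under every control.

\begin{proof}[Proof of Lemma~\ref{l:dpp}]
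The infimum of a bounded Borel function over the sections of a Borel set is universally measurable, and it admits universally measurable $\eps$-optimal selectors \cite[Propositions 7.47 and 7.50]{BSh78}. We apply this to $\PP\mapsto\E\,\Phi_\zeta$ on the graph of $\cP$, and obtain the first two claims.

By Lemma~\ref{l:P}(2), $\E[\Phi_\zeta\circ\theta_S\mid\mathcal F_{S+}]\ge v(X_S)$ on $\{S<\infty\}$. This gives \eqref{eq:dpp2}. Together with \eqref{eq:tele} for $t=\infty$, it also gives the second inequality in \eqref{eq:dpp}. For the first inequality, switch to an $\eps$-optimal kernel at time $S$, use \eqref{eq:tele}, and let $\eps\downarrow0$.
\end{proof}

\section{Proofs of comparison and representation}\label{s:visc}

\subsection{Proof of Proposition~\ref{p:cp}}
We combine doubling of variables with sup-convolution, as in \cite{CIL92,BI08}. Suppose that $M=\sup(u-w)>0$. The supremum is attained, and only at points of $O$. Put
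\[
\Xi(x',y')=u(x')-w(y')-\frac{|x'-y'|^2}{6\eps}.
\]
Where $\Xi>0$ we have $|x'-y'|\le C\sqrt\eps$. Since $u\le h\le w$ on $O^c$, for small $\eps$ we have $\Xi\le M/2$ outside a fixed compact set. By \cite[Lemma 3.1]{CIL92}, the maximizers of $\Xi$ satisfy $|x'-y'|^2/\eps\to0$, and they lie in $O\times O$ for small $\eps$. Define
\begin{gather*}
\bar u(x)=\max_{x'}\Big\{u(x')-\frac{|x-x'|^2}{2\eps}\Big\},\qquad
\underline w(y)=\min_{y'}\Big\{w(y')+\frac{|y-y'|^2}{2\eps}\Big\},\\
\Theta(x,y)=\bar u(x)-\underline w(y)-\frac{|x-y|^2}{2\eps}.
\end{gather*}
The function $\Theta$ is semiconvex and $\max\Theta=\max\Xi$. Let $(x,y)$ be a maximizer. Any points $x',y'$ that realize $\bar u(x)$ and $\underline w(y)$ maximize $\Xi$, and $|x-y|=|x'-y'|/3$.

We apply Jensen's lemma and Alexandrov's theorem \cite[Appendix]{CIL92}. They give smooth functions $\pi_i$ with $\|\pi_i\|_{C^2}\to0$ and global maximizers $(x_i,y_i)\to(x,y)$ of $\Theta-\pi_i$ at which $\bar u$ and $\underline w$ are twice differentiable. Let $x_i',y_i'$ realize $\bar u(x_i)$ and $\underline w(y_i)$. Along a subsequence they converge to a maximizer $(x',y')$ of $\Xi$, so they eventually lie in $O$.

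Let $\cL^a_{x'}$ denote $\cL^a$ with its coefficients frozen at $x'$. For each $\delta>0$ there is $\phi\in C_b^\infty$ with
\[
0\le\phi-\bar u\le\delta\,(1\wedge|\cdot-x_i|^2).
\]
To obtain it, take the Taylor polynomial plus $\frac\delta2|\cdot-x_i|^2$ near $x_i$, take a close smooth majorant of $\bar u$ elsewhere, and join them with a cutoff. A translate of $\phi$, plus a constant, touches $u$ from above at $x_i'$. Letting $\delta\downarrow0$ gives
\[
r(x_i')u(x_i')\le\inf_a\{\cL^a_{x_i'}\bar u(x_i)+\ell(x_i',a)\}.
\]
The reverse inequality holds for $w$, $\underline w$, $y_i'$ and $y_i$.

Now consider the L\'evy operator on $\R^{2d}$ whose coefficients are obtained by stacking the values of $b$, $\sigma$ and $j$ at $(x_i',a)$ and at $(y_i',a)$. Applied to $\Theta-\pi_i$ at the global maximizer, it is non-positive. By Assumption~\ref{a:main} this gives, uniformly in $a$,
\[
\cL^a_{x_i'}\bar u(x_i)-\cL^a_{y_i'}\underline w(y_i)\le\frac C\eps\big(|x_i'-y_i'|^2+|x_i-y_i|^2\big)+C\|\pi_i\|_{C^2}.
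\]
Subtract the two viscosity inequalities, and note that $\liminf_i(u(x_i')-w(y_i'))\ge M$. Letting $i\to\infty$, we obtain
\[
M\le C|x'-y'|^2/\eps+\varpi(|x'-y'|),
\]
where $\varpi$ is a modulus determined by $\ell$, $r$ and $\sup|w|$. This is impossible for small $\eps$. \qed

\subsection{Proof of Proposition~\ref{p:rep}}

\textbf{Step 1. Proof of (1).} Let $\phi$ touch $v^*$ from above at $x\in O$. Choose $y_i\to x$ with $v(y_i)\to v^*(x)$, and $t_i\downarrow0$ with $v(y_i)-\phi(y_i)=o(t_i)$. Under any control started at $y_i$, Dynkin's formula reads
\[
\E\,\Psi^\phi_{t_i}-\phi(y_i)=\E\int_0^{t_i\wedge\zeta}e^{-s}\big(\cL^{a_s}\phi(X_s)+\ell(X_s,a_s)-\phi(X_s)\big)\,ds .
\]
By \eqref{eq:dpp}, the left side is at least $-o(t_i)$. Use a constant control, divide by $t_i$, and apply \eqref{eq:est}. Since the constant is arbitrary, $F(\phi,x)+\phi(x)\le0$.

If $\phi$ touches $v_*$ from below, choose $y_i$ and $t_i$ in the same way and use $t_i^2$-optimal controls. The left side is then at most $o(t_i)$, and the bracket is at least $-F(\phi,X_s)-\phi(X_s)$. Hence $F(\phi,x)+\phi(x)\ge0$.

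\textbf{Step 2. Proof of (2).} We use the classical penalization of the exit time; see \cite[Chapter V]{FS06}. Note that $u$ is bounded and uniformly continuous. Fix $k$ and put $c=(1/k-\dist(\cdot,O^c))^+$. Define
\[
w_n(y)=\inf_{\cP(y)}\E\int_0^\infty e^{-\int_0^t(1+nc(X_s))ds}\big(\ell(X_t,a_t)+nc(X_t)u(X_t)\big)\,dt .
\]
This function is bounded, and it is uniformly continuous by \eqref{eq:est}. The proofs of Lemma~\ref{l:dpp} and of Step~1 apply unchanged to the domain $\R^d$ and the discount rate $1+nc$. So $w_n$ solves
\[
F(w,x)+(1+nc(x))w(x)-nc(x)u(x)=0 .
\]
The function $u$ is a subsolution of this equation in $O$.

Let $\kappa_n$ be the first time at which $n\int_0^tc(X_s)\,ds$ exceeds an independent unit exponential variable. The expectation in the definition of $w_n$ equals
\begin{equation}\label{eq:kill}
\E\Big[\int_0^{\kappa_n}e^{-t}\ell(X_t,a_t)\,dt+e^{-\kappa_n}u(X_{\kappa_n})\Big].
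\end{equation}
If $X_0\in O^c$, then $c(X_t)\ge1/(2k)$ until $X$ has moved by $1/(2k)$. Hence \eqref{eq:est} shows that $\delta_n=\sup_{O^c}|w_n-u|\to0$. Proposition~\ref{p:cp} gives $u\le w_n+\delta_n$.

Under a fixed control $\kappa_n\downarrow\zeta_k$, so \eqref{eq:kill} tends to $\E\,\Psi^u_{\zeta_k}$. Thus $u(y)\le\E\,\Psi^u_{\zeta_k}$ for every law in $\cP(y)$. Letting $k\to\infty$ and using \eqref{eq:qlc}, we get $u\le v$.

\textbf{Step 3. Proof of (3).} If $u$ is a solution, comparison also gives $w_n\le u+\delta_n$. So $w_n\to u$ uniformly. Since $c(X_t)=0$ for $t<\zeta_k$, dynamic programming gives $\inf_{\cP(y)}\E\,\Psi^{w_n}_{\zeta_k}\le w_n(y)$. In the limit,
\[
\inf_{\cP(y)}\E\,\Psi^u_{\zeta_k}\le u(y)\quad\text{for all $y$ and $k$.}
\]
Fix $x$ and $\eps>0$. Select universally measurable kernels $Q^k_y\in\cP(y)$ with $\E^{Q^k_y}\Psi^u_{\zeta_k}\le u(y)+\eps2^{-k}$. Starting from $x$, follow $Q^1,Q^2,\dots$ in turn, each $Q^k$ up to its own time $\zeta_k$. Let $S_k$ be the end of the $k$th piece, and let $S=\lim S_k$. By \eqref{eq:tele},
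\[
\E\,\Psi^u_{S_k}\le u(x)+\eps .
\]
Let $\xi^k$ consist of the first $k$ pieces followed by a fixed constant control. We drive this last part by one independent copy of $Z$, the same for all $k$. The law of $\xi^k$ lies in $\cP(x)$.

For $\delta,t>0$, the number of successive oscillations of $Y$ of size greater than $\delta$ on $[0,S_k\wedge t]$ increases with $k$. By tightness it is bounded in probability, so its limit is almost surely finite. Hence, on $\{S<\infty\}$, the path has a left limit at $S$, and $Y_S:=\lim_kY_{S_k}$ exists. Continue from $Y_S$ with the same constant control and the same copy of $Z$, and call the resulting path $\xi$.

By \eqref{eq:est} and right-continuity, $\xi^k\to\xi$ in the sense of Lemma~\ref{l:P}(4). So the law of $\xi$ lies in $\cP(x)$. Along $\xi$ we have $X_t\in O$ for $t<S$, and $\dist(X_{S_k},O^c)\le1/k$ when $S_k<\infty$. Therefore $\zeta=S$ and $\Psi^u_{S_k}\to\Phi_\zeta$. This gives $v(x)\le u(x)+\eps$. Together with (2), it proves that $u=v$. \qed

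\section{Smoothing times}\label{s:smooth}

\begin{proof}[Proof of Proposition~\ref{p:smooth}]
In both cases $T$ is the time of the first jump of $L$ with size in a Borel set $D$ that is bounded away from $0$. Then $\E T=1/\nu(D)$, and the compensation formula gives
\begin{equation}\label{eq:comp}
\PP(X_T\in\Gamma)=\E\int_0^T\nu\big(\{z\in D:X_{t-}+j(X_{t-},a_t,z)\in\Gamma\}\big)\,dt .
\end{equation}

In case 1, choose $D\subset B_1$ so that $\nu$ is absolutely continuous on $D$ and $\nu(D)$ is as large as we wish. The set of $z$ in \eqref{eq:comp} has Lebesgue measure at most $K^d|\Gamma|$. Hence
\[
\PP(X_T\in\Gamma)\le\nu(D)^{-1}\sup\{\nu(D'):D'\subset D,\ |D'|\le K^d|\Gamma|\}.
\]
The right side tends to $0$ with $|\Gamma|$.

In case 2, add to $L$ an independent coordinate with an infinite L\'evy measure, and let $D$ consist of jumps of that coordinate. Then $j=0$ on $D$. We use Krylov's estimate for discontinuous semimartingales \cite[Lemma 5.2]{XZ20}. For a process of the form \eqref{eq:sde} with $\sigma\sigma'\ge K^{-1}I$, it gives
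\[
\E\int_0^t1_\Gamma(X_s)\,ds\le C_t|\Gamma|^{1/(d+1)},
\]
where $C_t$ depends only on $t$, $d$, $K$ and $\nu$. By \eqref{eq:comp},
\[
\PP(X_T\in\Gamma)\le\nu(D)\big(C_t|\Gamma|^{1/(d+1)}+\E(T-t)^+\big).
\]
Let $|\Gamma|\to0$ and then $t\to\infty$.
\end{proof}

\section{A Wiener test with controlled drift}\label{s:wiener}

We work in the setting of Corollary~\ref{c:wiener} and use the following classical facts; see \cite{Lan72} and \cite[Chapter 8]{Sat99}. For a compact set $G$ let
\[
h_G(y)=\PP(y+L_t\in G\text{ for some }t>0).
\]
Then $h_G=|\cdot|^{\alpha-d}*\mu_G$ for a finite measure $\mu_G$ on $G$, so $h_G$ is lower semicontinuous. If $G_s$ is the closed $s$-neighbourhood of $G$, then $h_{G_s}=1$ on $G_s$, and $h_{G_s}\downarrow h_G$ off $G$ as $s\downarrow0$. For $x\in\partial O$ put $G(r)=O^c\cap\bar B_r(x)$. Wiener's test states the following. If $x\notin\mathcal T$, then $h_{G(r)}(x)=1$ for all $r$. If $x\in\mathcal T$, then almost surely $x+L_t\in O$ for all small $t>0$, and $h_{G(r)}(x)\to0$ as $r\downarrow0$.

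\begin{lemma}\label{l:wiener}
If $x\in\partial O\setminus\mathcal T$, then $v$ is continuous at $x$ for all data. If $x\in\mathcal T$, then $v^*(x)>0$ for $\ell=1$, $g=0$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\min\{\alpha-1,d-\alpha\}$ and put $k_\pm(z)=|z|^{\alpha-d}(1\pm|z|^\delta)$. By the Riesz composition formula, $(-\Delta)^{\alpha/2}k_\pm=\pm c|z|^{\delta-d}$ off the origin, with $c>0$. Moreover $|Dk_\pm|=O(|z|^{\alpha-1-d})=o(|z|^{\delta-d})$ as $z\to0$. Hence there is $r_0<\frac14$ such that, for every compact $G\subset B_{r_0}(x)$, the functions $U_\pm=k_\pm*\mu_G$ satisfy
\[
\cL^aU_+\le0\le\cL^aU_-\quad\text{on }B_{r_0}(x)\setminus G,\ \text{for all }a .
\]
These functions are bounded, and they are smooth off $G$. So Dynkin's formula applies to them up to the exit from a compact subset of $B_{r_0}(x)\setminus G$. Let $\eta_\rho$ be the exit time from $B_\rho(x)$. Any jump of size at least $2\rho$ causes this exit, so $\E\,\eta_\rho\le1/\nu(B_{2\rho}^c)$.

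Let $x\notin\mathcal T$, $r<\rho<r_0$ and $G=G(r)$. We have $U_-\le h_G\le1$ and $\mu_G(G)\le r^{d-\alpha}$. Apply Dynkin's formula to $U_-$ at $\zeta_k\wedge\eta_\rho$ and let $k\to\infty$. For every control started at $y\in O\cap B_r(x)$, this gives
\[
\big(1-(2r)^\delta\big)h_G(y)\le U_-(y)\le\PP(\zeta\le\eta_\rho)+\Big(\frac r{\rho-r}\Big)^{d-\alpha}.
\]
By lower semicontinuity, $h_G(y)\to1$ as $y\to x$. Let $y\to x$, then $r\downarrow0$, and then $\rho\downarrow0$. We find that $\zeta\to0$ in probability as $y\to x$, uniformly in the control. By \eqref{eq:est}, $v(y)\to g(x)$.

Let $x\in\mathcal T$. Choose $r<r_0/2$ so that $G=G(r)$ satisfies $h_G(x)<\frac14$. We have $\E h_G(x+L_t)\le h_G(x)$, and $x+L_t\in O$ for small $t>0$. So there are points $y_n\in O$ with $y_n\to x$ and $h_G(y_n)<\frac14$. For each large $n$ choose $s<r_0/2$ with $h_{G_s}(y_n)<\frac14$, and form $U_+$ from $G_s$. This function is non-negative, lower semicontinuous, and at least $1$ on $G_s$. Also $U_+(y_n)\le2h_{G_s}(y_n)<\frac12$.

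Stop the process at $\eta_r$ or on entering a neighbourhood of $G_s$, whichever comes first, and then shrink the neighbourhood. Dynkin's formula gives $\PP(\zeta<\eta_r)\le\frac12$ for every control started at $y_n$. By \eqref{eq:est}, there is $t>0$ such that $\PP(\eta_r\le t)\le\frac14$ for all these controls and all large $n$. Hence $v(y_n)\ge\frac14(1-e^{-t})$ for $\ell=1$, $g=0$.
\end{proof}

\end{document}
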